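\documentclass[12pt]{amsart}
\usepackage[centering,scale=0.75]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Continuous maps with few Tverberg partitions]{Continuous maps with few Tverberg partitions in the prime power case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sierksma conjectured that an affine map from the simplex of dimension $(r-1)(d+1)$ to $\R^d$ has at least $((r-1)!)^d$ Tverberg partitions into $r$ parts. It has been an open question whether this bound holds for continuous maps when $r$ is a prime power, the case in which the topological Tverberg theorem is true. We show that it does not. For every $r=p^k$ with $k\ge 2$, starting with $r=4$, the bound fails by a factor exponential in $d$. The proof constructs cocycles of small support that represent powers of an Euler class.
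\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem~\cite{Tverberg} says that any $(r-1)(d+1)+1$ points of $\R^d$ can be divided into $r$ sets whose convex hulls meet. Put $N=(r-1)(d+1)$ and let $\Delta_N$ be the $N$-simplex. A \emph{Tverberg partition} of a continuous map $f\colon\Delta_N\to\R^d$ is an unordered partition of the vertices into $r$ nonempty sets such that the images of the corresponding faces have a common point. We write $t_r(d)$ for the least number of Tverberg partitions of such a map. The topological Tverberg theorem states that $t_r(d)\ge1$ when $r$ is a prime power. It is due to B\'ar\'any--Shlosman--Sz\H{u}cs~\cite{BSS} for primes and to \"Ozaydin~\cite{Ozaydin} for prime powers. For all other $r$ one has $t_r(d)=0$ for large $d$, as Frick~\cite{Frick} deduced from the work of \"Ozaydin and of Mabillard--Wagner~\cite{MW}.

In 1979 Sierksma~\cite{Sierksma} conjectured that every affine map has at least $((r-1)!)^d$ Tverberg partitions. This number is attained by $d+1$ small clusters of $r-1$ points at the vertices of a simplex, together with its centre. The conjecture holds for $r=2$, for $d=1$, and for $(r,d)=(3,2)$~\cite{HellConstraints,Soberon}.

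The classical lower bounds are topological, and so they apply to continuous maps. Vu\v{c}i\'c--\v{Z}ivaljevi\'c~\cite{VZ} for primes, and Hell~\cite{Hell} for all $r=p^k$, proved
\[
t_r(d)\ge\frac1{(r-1)!}\Big(\frac r{k+1}\Big)^{\lceil N/2\rceil}.
\]
Sch\"oneborn--Ziegler~\cite{SZ} related the counting problem to winding numbers. Recently, M.~and P.~Blagojevi\'c~\cite{BB} studied the affine count beyond prime powers. The preprint~\cite{Asymptotic} establishes the logarithmic growth predicted by Sierksma, again for all continuous maps when $r$ is a prime power. The following question appears in the survey of B\'ar\'any and Sober\'on~\cite[Section~4.1]{BS}.

\begin{question}\label{ques}
Does Sierksma's bound hold for continuous maps when $r$ is a prime power? That is, is $t_r(d)\ge((r-1)!)^d$?
\end{question}

We give a negative answer for every prime power that is not a prime.

\begin{theorem}\label{thm:main}
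Let $r=p^k$, where $p$ is prime and $k\ge2$. There are constants $C>0$ and $0<\theta<1$, depending only on $r$, such that
\[
t_r(d)\le C\,\theta^d\,((r-1)!)^d\qquad\text{for all } d\ge1.
\]
For $r=4$ one may take any $\theta$ with $(2183/2187)^{1/7}<\theta<1$.
\end{theorem}

Together with~\cite{Frick}, this shows that Sierksma's bound fails for continuous maps whenever $r$ is composite and $d$ is large. Our maps are not affine. We do not decide the affine conjecture here, nor the case of odd primes.

The proof starts from the familiar fact that Tverberg partitions carry a cocycle representing an Euler class. We look for a representative of smaller support, and then realize it by a map using the techniques of Mabillard and Wagner. In algebraic terms, Sierksma's configuration is the expansion of a tensor power of the determinant. By Laplace expansion, it comes from writing an identity matrix as a sum of rank one projections.

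Two difficulties arise.
\begin{itemize}
\item The identity is not a shorter sum of rank one matrices. A saving has to come from subtracting sums over orbits of the symmetry group, and making room for an orbit in the expansion costs extra terms.
\item A cocycle must be invariant under the whole symmetric group in order to come from a map.
\end{itemize}
We treat the first for the group $E=(\Z/p)^k$. If each tensor factor is expanded according to the term chosen in the previous factor, cyclically, then many orbits of a proper subgroup of $E$ appear at almost no cost (Lemma~\ref{lem:cyclic}). When $k\ge2$ the proper subgroups cover $E$, and a net saving results (Proposition~\ref{prop:saving}). For the second, we show that a fixed power of the Euler class of the symmetric group is a transfer from $E$ (Proposition~\ref{prop:transfer}). Restoring the full symmetry therefore costs only a constant factor.

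The same argument identifies $\lim_{d}t_r(d)^{1/d}$ with an algebraic invariant for every prime power $r\ge3$. It follows that for an odd prime, Sierksma's bound either holds for all continuous maps in all dimensions or fails by an exponential factor.

Section~\ref{sec:2} contains the cohomological and geometric tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:3}, and the growth rate is discussed in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

Throughout, $r=p^k\ge3$ and cohomology has integer coefficients. See~\cite{Brown} for standard facts on group cohomology. We label the $r$ parts by the elements of $E=(\Z/p)^k$, which we call \emph{colours}. Let $G$ be the symmetric group of the set $E$, and regard $E$ as its subgroup of translations. Since $r\ge3$, all translations are even permutations. Put
\[
D=\Z[E]\Big/\Z\sum_{a\in E}a,\qquad W=D\otimes\R,
\]
and let $v_a\in D$ be the image of $a$. Thus $\sum_av_a=0$, and any $r-1$ of the $v_a$ form a basis of $D$. Let
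\[
e\in H^{r-1}(E),\qquad \varepsilon\in H^{2(r-1)}(G)
\]
be the Euler classes of $W$ and of $W\otimes\C$. Then $\varepsilon|_E=\pm e^2$. If a group $\Gamma$ acts freely on a complex $Z$ and $z\in H^*(\Gamma)$, we write $z_Z$ for the image of $z$ in $H^*(Z/\Gamma)$. We compute the latter with invariant cellular cochains on $Z$.

\subsection{Joins and invariant tensors}

Let $J_m$ be the join of $m\le\infty$ copies of the discrete set $E$. Its faces are the partial colourings of $m$ positions, oriented by the order of the positions. The group $E$ acts freely on $J_m$, and $J_s*J_m=J_{s+m}$. The chain complex $R=C_*(J_\infty)$ is a free $\Z[E]$-resolution of $\Z$.

Let $B$ be the complex $\Z\to\Z[E]$, $1\mapsto\sum_aa$, in degrees $1$ and $0$. For $m\ge1$ the complex $B^{\otimes m}$ is a resolution of $D^{\otimes m}$. Its term of degree $m$ is $\Z$, and its other terms are free $\Z[E]$-modules. The natural basis in degree $i$ is indexed by the faces of $J_m$ with $m-i$ vertices. Multiply each basis vector by $\prod_j(-1)^{j-1}$, where $j$ runs over the uncoloured positions. This identifies $B^{\otimes m}$ with the augmented simplicial cochain complex of $J_m$.

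A \emph{word} is a tensor $v_{a_1}\otimes\dots\otimes v_{a_m}$. A \emph{norm} is an element $\Nm(y)=\sum_{g\in E}gy$ of an $E$-module. A \emph{lift} of an invariant tensor $T\in(D^{\otimes m})^E$ is an equivariant chain map
\[
\phi\colon R\longrightarrow B^{\otimes m}
\]
that induces $1\mapsto T$ on $H_0$. Lifts exist and are unique up to equivariant homotopy. Moreover, given any preimage $\widetilde T\in\Z[E]^{\otimes m}$ of $T$, there is a lift that sends every vertex of colour $a$ to $a\widetilde T$. The component $\phi_m\colon R_m\to\Z$ is a cocycle. Its class depends only on $T$, and we denote it by $[T]\in H^m(E)$.

Fix an order on $E$, and define the determinant tensor
\begin{equation}\label{eq:omega}
\omega=\sum\sgn(0,a_1,\dots,a_{r-1})\,v_{a_1}\otimes\dots\otimes v_{a_{r-1}}\in D^{\otimes(r-1)},
\end{equation}
where the sum is over all orderings of $E\setminus\{0\}$. It is $E$-invariant, because $E$ acts on $D$ with determinant one.

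\begin{lemma}\label{lem:tensors}\leavevmode
\begin{enumerate}
\item The map $T\mapsto[T]$ is a surjective homomorphism $(D^{\otimes m})^E\to H^m(E)$, and it vanishes on norms.
\item We have $[T\otimes T']=\pm[T][T']$.
\item If $\phi$ is a lift of $T$, then
\[
c_\phi(\sigma*\tau)=(-1)^{i(i+1)/2}\,\phi(\sigma)(\tau),\qquad i=\dim\sigma,
\]
defines an invariant $m$-cocycle on $J_\infty*J_m$ that represents $\pm[T]$.
\item We have $[\omega]=\pm e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to sign, the map is the iterated connecting homomorphism of the resolution $B^{\otimes m}$. It is surjective because free $\Z[E]$-modules have no cohomology in positive degrees. A norm has an invariant preimage $\widetilde T$, so it has a lift that vanishes in positive degrees.

(2) Compose the Alexander--Whitney map $R\to R\otimes R$ with the tensor product of lifts of $T$ and $T'$. The result is a lift of $T\otimes T'$, and its top component is the cup product.

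(3) An $m$-face $\sigma*\tau$ has $m+1$ vertices. Hence $\sigma\ne\emptyset$ and $\tau$ has $m-i$ vertices, so the formula makes sense. If $\sigma*\tau$ is an $(m+1)$-face, then $\dim\sigma\ge1$ and
\[
(\delta c_\phi)(\sigma*\tau)=\pm\big(\phi(\partial\sigma)-\delta\phi(\sigma)\big)(\tau)=0.
\]
Both $J_\infty$ and $J_\infty*J_m$ are contractible free $E$-complexes, and $c_\phi$ restricts to $\pm\phi_m$ on the former.

(4) Consider the map $J_r\to W$ that is affine on faces and sends each vertex of colour $a$ to $v_a$. It vanishes exactly at the barycentres of the facets that use all colours. Up to a global sign, its local degree there is the sign of the colouring. Hence the cochain $\sgn$ represents $\pm e_{J_r}$. If $\phi$ is built from the preimage of $\omega$ displayed in~\eqref{eq:omega}, then $c_\phi$ restricts to this same cochain on $J_1*J_{r-1}$. Finally, $H^{r-1}(E)\to H^{r-1}(J_r/E)$ is injective because $J_r$ is $(r-2)$-connected.
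\end{proof}

\begin{lemma}\label{lem:powers}
Let $U\in(D^{\otimes m_0})^E$ and $T\in(D^{\otimes m_1})^E$. Suppose that $T$ is an integer combination of at most $w$ words, where $w\ge1$. Then there is a constant $C$ with the following property. For every $\ell\ge1$ and $m=m_0+\ell m_1$, the class $[U][T]^\ell$ is represented on $J_{r+m}$ by an invariant cocycle supported on at most $C\ell^{r-1}w^\ell$ faces.
\end{lemma}

\begin{proof}
Choose lifts $\phi_U$ and $\phi_T$ such that $\phi_T$ sends each vertex to a combination of at most $w$ basis vectors. Let $C_0\ge1$ bound the number of basis vectors in $\phi_U(\sigma)$ and in $\phi_T(\sigma)$ for all faces $\sigma$ of $J_r$. Composing the iterated Alexander--Whitney map with $\phi_U\otimes\phi_T^{\otimes\ell}$ gives a lift $\phi$ of $U\otimes T^{\otimes\ell}$.

Let $\sigma$ be a face of $J_r$, of dimension $i\le r-1$. Its Alexander--Whitney expansion has $\binom{\ell+i}{i}$ terms. In each term, all but at most $i$ of the factors are vertices. So $\phi(\sigma)$ involves at most $\binom{\ell+i}{i}C_0^{\,r}w^\ell$ basis vectors. By Lemma~\ref{lem:tensors}, the restriction of $\pm c_\phi$ to $J_r*J_m$ has the required properties.
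\end{proof}

\subsection{The Euler class as a transfer}

Transfers were brought into Tverberg's problem by \"Ozaydin~\cite{Ozaydin}. The next proof uses Quillen's flag manifold argument~\cite{Quillen}. See~\cite{Benson} for general results on the image of the transfer.

\begin{prop}\label{prop:transfer}
There are $j\ge1$ and $u\in H^{2j(r-1)}(E)$ such that $\varepsilon^j=\tr_E^G(u)$.
\end{prop}

\begin{proof}
Let $F$ be the manifold of complete flags in the permutation representation $\C^E$. The stabilizer in $G$ of a flag is simultaneously diagonalizable, hence abelian. Let $Z\subset F$ be the set of flags whose stabilizer is transitive on $E$. A transitive abelian group acts regularly. Its characters on $\C^E$ are therefore distinct, and it fixes exactly $r!$ flags. Thus $Z$ is finite.

An intransitive subgroup fixes a nonzero vector of $W$. So each point of $F\setminus Z$ has an invariant neighbourhood with an equivariant map to $W\setminus\{0\}$. The class $\varepsilon$ vanishes in the Borel cohomology of this neighbourhood. The space $F\setminus Z$ deformation retracts equivariantly onto the compact complement of small balls around $Z$. If $i$ such neighbourhoods cover this complement, then $\varepsilon^i=0$ in $H_G^*(F\setminus Z)$.

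Let $\pi_!\colon H^*_G(F)\to H^*(G)$ be integration over $F$. By the projective bundle theorem, there is a class $\xi$ with $\pi_!\xi=1$. Since $\varepsilon^i\xi$ vanishes on $F\setminus Z$, the Gysin sequence shows that it is the pushforward of a class on $Z$. Integration over an orbit $G/A$ is the transfer from $A$. Hence
\[
\varepsilon^i=\pi_!(\varepsilon^i\xi)=\sum_\nu\tr_{A_\nu}^G(u_\nu),
\]
where the $A_\nu$ are regular abelian subgroups of $G$ and $u_\nu\in H^*(A_\nu)$.

Suppose that $A_\nu$ is not elementary abelian. Then it has a character $\chi$ of order $p^2$, and $\chi^p$ occurs in $W\otimes\C$. So $\varepsilon|_{A_\nu}$ is divisible by $p\,c_1(\chi)$. As $p^2c_1(\chi)=0$, we get $\varepsilon^2|_{A_\nu}=0$. Every other $A_\nu$ is conjugate to $E$. Multiplying by $\varepsilon^2$ and using the projection formula proves the claim with $j=i+2$.
\end{proof}

\subsection{From cocycles to maps}

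The \emph{deleted product} $K^r_\Delta$ of a simplicial complex $K$ consists of the tuples $(x_a)_{a\in E}$ of points with pairwise disjoint supports. It is a free $G$-complex, whose cells are the products of $r$ pairwise disjoint nonempty faces.

Let $\dim K=(r-1)h$ with $h$ even, and let $g\colon K\to\R^{rh}$ be a piecewise linear map in general position. The images of $r$ pairwise disjoint faces can meet only if all of the faces have dimension $(r-1)h$, and then they meet in finitely many points. Counting these points with signs gives the \emph{intersection cocycle} $c_g$ on $K^r_\Delta$. It is a $G$-invariant cochain of degree $r(r-1)h$, with untwisted coefficients because $h$ is even. It counts the zeros of the equivariant map $(x_a)\mapsto\sum_av_a\otimes g(x_a)$ to $W\otimes\R^{rh}$. It therefore represents $\pm\varepsilon^{rh/2}$.

\begin{theorem}[Mabillard--Wagner]\label{thm:MW}
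Let $h\ge4$ be even and let $K$ be a finite complex of dimension $(r-1)h$. Let $g\colon K\to\R^{rh}$ be piecewise linear and in general position.
\begin{enumerate}
\item If $\beta$ is a $G$-invariant cochain on $K_\Delta^r$ of degree $r(r-1)h-1$, then $c_g+\delta\beta=c_{g'}$ for another such map $g'$.
\item There is such a map $g''$ for which the images of $r$ pairwise disjoint faces have a common point only if their product lies in the support of $c_g$.
\end{enumerate}
\end{theorem}

Part (1) is given by the $r$-fold van Kampen finger moves~\cite[Section~4]{MW}, which add one elementary coboundary at a time. Part (2) follows by repeated use of the $r$-fold Whitney trick~\cite[Theorem~17]{MW}. This removes two intersection points of opposite sign from a given tuple of faces and keeps all the others. It is stated in that form as part (a) of the Global Disjunction Theorem in~\cite[Section~1.2]{AMSW}.

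We shall pass from joins to deleted products as follows.

\begin{lemma}\label{lem:restrict}
Let $K$ be the $q$-skeleton of $\Delta_N$, where $q\ge1$, and let $z\in H^{rq}(E)$. Suppose that $ze$ is represented on $J_{N+1}$ by an invariant cocycle $c$ supported on $S$ faces. Then $z$ is represented on $K^r_\Delta$ by an $E$-invariant cocycle supported on at most $S$ cells.
\end{lemma}

\begin{proof}
Put $J=J_{N+1}$ and $\mathcal Y=(\Delta_N)^r_\Delta$. Let $J'\subset J$ be the subcomplex of faces that miss a colour, and let $\Delta_E$ be the simplex with vertex set $E$. The points of $J$ are the formal convex combinations $\sum_as_ax_a$ of points $x_a\in\Delta_N$ with disjoint supports. This gives an equivariant relative homeomorphism
\[
\mathcal Y\times(\Delta_E,\partial\Delta_E)\longrightarrow(J,J').
\]
It matches the cells of $\mathcal Y$ with the faces of $J$ that use all colours. With the induced orientations, it identifies $C^*(\mathcal Y)$ with $C^{*+r-1}(J,J')$. On equivariant cohomology this is the Thom isomorphism of $W$, and the Thom class maps to $\pm e_J$ in $H^*(J/E)$.

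Let $\zeta$ be an invariant cocycle representing $z_{\mathcal Y}$. By the above, its extension by zero to $J$ represents $\pm(ze)_J$. Hence $\zeta\mp c=\delta\beta$ for an invariant cochain $\beta$ on $J$. An $rq$-cell of $K^r_\Delta$ corresponds to a face with $q+1\ge2$ vertices of each colour. Every facet of that face again corresponds to a cell of $K^r_\Delta$. So the equation $\zeta\mp c=\delta\beta$ remains true when all three cochains are restricted to $K_\Delta^r$. The restriction of $\pm c$ is the required cocycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:3}

We first reduce the theorem to finding a single invariant tensor.

\begin{prop}\label{prop:upper}
Let $r\ge3$ be a prime power and $n,w\ge1$. Suppose that $T\in(D^{\otimes n(r-1)})^E$ is an integer combination of at most $w$ words and that $[T]=\pm e^n$. Then there is a constant $C$ such that
\[
t_r(d)\le C\,d^{\,r-1}w^{d/n}\qquad\text{for all }d\ge1.
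\]
\end{prop}

\begin{proof}
All implied constants below are independent of $d$, and we may assume that $d$ is large. Choose an even $h$ with $rh+1\le d\le rh+2r$. Put
\[
m=(r-1)(rh+1),\qquad N_0=(r-1)(rh+2),
\]
so that $N_0+1=r+m$. Let $K$ be the $(r-1)h$-skeleton of $\Delta_{N_0}$.

Take $j$ and $u$ from Proposition~\ref{prop:transfer}, and put $z=ue^{rh-2j}$. The projection formula gives $\tr_E^G(z)=\pm\varepsilon^{rh/2}$. Write $rh+1-2j=n\ell+i$ with $0\le i<n$. By Lemma~\ref{lem:tensors}(1), we can fix invariant tensors $U_0,\dots,U_{n-1}$, independent of $d$, with $[U_i]=ue^i$. Then $ze=\pm[U_i][T]^\ell$, and this class has degree $m$.

By Lemmas~\ref{lem:powers} and~\ref{lem:restrict}, the class $z$ is represented on $K^r_\Delta$ by an $E$-invariant cocycle $c$ supported on $O(d^{r-1}w^{d/n})$ cells. The $G$-invariant cocycle $\sum_{\gamma\in G/E}\gamma c$ represents $\tr_E^G(z)$, and its support is at most $(r-1)!$ times as large. Up to sign it is cohomologous to an intersection cocycle. By Theorem~\ref{thm:MW}, there is a map $g\colon K\to\R^{rh}$ for which only $O(d^{r-1}w^{d/n})$ tuples of $r$ disjoint faces have intersecting images. All faces in these tuples have dimension $(r-1)h$.

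Next we use the constraint method of Gromov~\cite{Gromov} and Blagojevi\'c--Frick--Ziegler~\cite{BFZ}, as in~\cite{Frick}. Extend $g$ continuously to $\Delta_{N_0}$ and define
\[
f(x)=\big(g(x),\operatorname{dist}(x,K)\big)\in\R^{rh+1}.
\]
A Tverberg partition of $f$ gives points $x_1,\dots,x_r$ with disjoint supports and equal images. Since $N_0+1=r((r-1)h+2)-1$, one of these points lies in $K$. The last coordinate of $f$ then forces all of them to lie in $K$. Their supports therefore form one of the tuples counted above. Such a tuple leaves $r-1$ vertices unused, so it extends to at most $r^{r-1}$ partitions. Hence $t_r(rh+1)=O(d^{r-1}w^{d/n})$.

It remains to raise the dimension at most $2r-1$ times. We follow de Longueville~\cite[Proposition~2.5]{Longueville}. Given $f\colon\Delta_N\to\R^{d'}$, add $r-1$ new vertices and define a map on $\Delta_N*\Delta_{r-2}$ by
\[
(1-s)x+sy\longmapsto\big((1-s)f(x),\,s\big).
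\]
In any Tverberg partition of this map, some part contains no new vertex. So the common point has $s=0$, and deleting the new vertices gives a Tverberg partition of $f$. Thus $t_r(d'+1)\le r^{r-1}t_r(d')$, which completes the proof.
\end{proof}

The tensor $T=\omega^{\otimes n}$ gives $w=((r-1)!)^n$. To improve on it we work in
\[
M=D\otimes\operatorname{Hom}(D,\Z)=\operatorname{End}(D).
\]
For $b,c\in E$, let $\lambda_{bc}$ be the functional $\sum_a\alpha_av_a\mapsto\alpha_b-\alpha_c$ on $D$. Put
\[
\langle a;b,c\rangle=v_a\otimes\lambda_{bc},\qquad P(a,b)=\langle a;a,b\rangle.
\]
An \emph{atom} of $M^{\otimes n}$ is a tensor product of $n$ elements $\langle a;b,c\rangle$ with $b\ne c$. The negative of an atom is an atom. The group $E$ permutes the atoms by translating all labels.

We have $P(a,a)=0$, and $P(a,b)$ has trace $1$ for $a\ne b$. The element $\langle a;b,c\rangle$ has trace $0$ if $a\notin\{b,c\}$. Let $I\in M$ be the identity. Since $(\lambda_{ab})_{a\ne b}$ is the basis dual to $(v_a)_{a\ne b}$, we have
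\begin{equation}\label{eq:rules}
I=\sum_{a\ne b}P(a,b)\quad\text{for every }b,\qquad P(a,c)=P(a,b)+\langle a;b,c\rangle.
\end{equation}

A \emph{decomposition} is a finite multiset of atoms of $M^{\otimes n}$ with sum $I^{\otimes n}$. Its \emph{excess} is its size minus $(r-1)^n$. A multiset $X$ of atoms has \emph{cost at most $\eta$} if it is contained in a decomposition of excess at most $\eta$. We call $X$ \emph{tight} if it is contained in a decomposition of excess $0$. Translates and tensor products of tight multisets are tight. The symbol $\sqcup$ denotes the sum of multisets.

For $p=2$, the cyclic rule in the next proof is a relative of the pseudo unique sink orientations of Bosshard and G\"artner~\cite{BG}.

\begin{lemma}\label{lem:cyclic}
Let $H\subsetneq E$ be a subgroup of order $p$, and let $L\ge2$ be even. There is a tight multiset $X_H$ of $p^{L-1}$ atoms of $M^{\otimes L}$ such that $\bigsqcup_{g\in H}gX_H$ has cost at most $(p-1)^L$.
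\end{lemma}

\begin{proof}
Read indices modulo $L$ and fix $b\notin H$. Put $b_i=0$ for even $i$ and $b_i=b$ for odd $i$, and let $O_i=b_i+H$. Consecutive cosets $O_{i-1}$ and $O_i$ are disjoint. Define $\rho_i\colon E\to O_i$ by $\rho_i(a)=a$ for $a\in O_i$, and $\rho_i(a)=b_i$ otherwise. For $\mathbf a=(a_1,\dots,a_L)\in E^L$, put
\[
x(\mathbf a)=\bigotimes_{i=1}^LP\big(a_i,\rho_{i-1}(a_{i-1})\big)
=\bigotimes_{i=1}^L\Big(P(a_i,b_{i-1})+\big\langle a_i;b_{i-1},\rho_{i-1}(a_{i-1})\big\rangle\Big).
\]
Expand the right-hand side and sum over $\mathbf a$. Group the terms by the set $S$ of positions at which the second summand is chosen. If $S$ is nonempty and proper, there is an $i\in S$ with $i+1\notin S$. The variable $a_i$ then occurs only through the vector $v_{a_i}$ in position $i$, so summing over $a_i$ gives zero. The set $S=\emptyset$ contributes $I^{\otimes L}$. If $S$ contains every position, a term is nonzero only when $a_i\in O_i\setminus\{b_i\}$ for all $i$. Therefore
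\begin{equation}\label{eq:cyclic}
I^{\otimes L}=\sum_{\mathbf a\in E^L}x(\mathbf a)\;-\sum_{\mathbf a\in\prod_i(O_i\setminus\{b_i\})}\ \bigotimes_{i=1}^L\langle a_i;b_{i-1},a_{i-1}\rangle.
\end{equation}

The second sum has $(p-1)^L$ terms. Each has trace $0$, because $O_i\cap O_{i-1}=\emptyset$. Every nonzero $x(\mathbf a)$ is an atom of trace $1$. Taking traces shows that the first sum has exactly $(r-1)^L$ nonzero terms. So~\eqref{eq:cyclic} is a decomposition of excess $(p-1)^L$.

For $\mathbf a\in\prod_iO_i$ we have $x(\mathbf a)=\bigotimes_iP(a_i,a_{i-1})\ne0$. For such $\mathbf a$ and for $g\in H$ we also have $g\,x(\mathbf a)=x(a_1+g,\dots,a_L+g)$. Let $X_H$ consist of those $p^{L-1}$ atoms $x(\mathbf a)$ for which $\mathbf a\in\prod_iO_i$ and $a_L=0$. Then $\bigsqcup_{g\in H}gX_H$ is contained in~\eqref{eq:cyclic}.

To see that $X_H$ is tight, use the first identity of~\eqref{eq:rules} to sum over $a_L,a_{L-1},\dots,a_1$ in turn. This gives
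\[
I^{\otimes L}=\sum P(a_1,0)\otimes P(a_2,a_1)\otimes\dots\otimes P(a_L,a_{L-1}),
\]
where $a_1\ne0$ and $a_i\ne a_{i-1}$ for $2\le i\le L$. This decomposition has excess $0$ and contains $X_H$.
\end{proof}

Appending $n'$ tensor factors in the obvious way multiplies an excess by $(r-1)^{n'}$. The following lemma avoids this loss.

\begin{lemma}\label{lem:product}
Let $X,X'$ be multisets of atoms of $M^{\otimes n}$, and let $Y,Y'$ be multisets of atoms of $M^{\otimes n'}$. Suppose that $X'$, $Y$ and $Y'$ are tight and that $X\sqcup X'$ has cost at most $\eta$. Then $(X\otimes Y)\sqcup(X'\otimes Y')$ has cost at most $\eta|Y|$.
\end{lemma}

\begin{proof}
Choose a decomposition $\mathcal D\supseteq X\sqcup X'$ of excess at most $\eta$. Choose decompositions $\mathcal A\supseteq X'$, $\mathcal B\supseteq Y$ and $\mathcal B'\supseteq Y'$ of excess $0$. Then
\[
(\mathcal D\otimes Y)\sqcup\big(\mathcal A\otimes(\mathcal B\setminus Y)\big)
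\]
is a decomposition of excess at most $\eta|Y|$. It contains $(X\otimes Y)\sqcup(X'\otimes\mathcal B)$. Replacing $X'\otimes\mathcal B$ by $X'\otimes\mathcal B'$ changes neither its sum nor its size.
\end{proof}

\begin{prop}\label{prop:saving}
Let $k\ge2$. There are $n\ge1$ and $y\in M^{\otimes n}$ such that $I^{\otimes n}-\Nm(y)$ is a sum of fewer than $(r-1)^n$ atoms. For $r=4$ one may take $n=7$, with at most $3^7-4=2183$ atoms.
\end{prop}

\begin{proof}
Let $H_1,\dots,H_s$ be the subgroups of order $p$ in $E$. They are proper, since $k\ge2$, and they cover $E$. Choose an even $L$ such that
\[
\alpha:=p(1-1/p)^L<\frac2{r-1}.
\]
Put $X=X_{H_1}\otimes\dots\otimes X_{H_s}$ and $n=sL+1$.

Let $a\in E\setminus\{0\}$, say $a\in H_i$. After reordering the tensor factors, we can write $X=X_{H_i}\otimes Y$, where $Y$ is tight and $|Y|=|X|/p^{L-1}$. Apply Lemma~\ref{lem:product} to $X_{H_i}$, $aX_{H_i}$, $Y$ and $aY$. By Lemma~\ref{lem:cyclic}, we obtain a decomposition $\mathcal D_a$ of $I^{\otimes sL}$ that contains $X\sqcup aX$ and has excess at most $(p-1)^L|Y|=\alpha|X|$. By~\eqref{eq:rules},
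\[
\mathcal D=\bigsqcup_{a\ne0}P(a,0)\otimes\mathcal D_a
\]
is a decomposition of $I^{\otimes n}$ of excess at most $(r-1)\alpha|X|$.

For each $x\in X$, the multiset $\mathcal D$ contains the $2(r-1)$ atoms $P(a,0)\otimes x$ and $P(a,0)\otimes ax$ with $a\ne0$. As $x$ varies, these form disjoint sub-multisets of $\mathcal D$. The sum of the atoms belonging to $x$ is
\[
S_x=I\otimes x+\sum_{a\ne0}P(a,0)\otimes ax.
\]
Fix $c\in E\setminus\{0\}$. Then $\Nm(P(0,c)\otimes x)=\sum_{a\in E}P(a,a+c)\otimes ax$, and~\eqref{eq:rules} gives
\[
S_x-\Nm\big(P(0,c)\otimes x\big)=\sum_{a\ne0,\,c}P(a,c)\otimes x+\sum_{a\ne0,\,-c}\langle a;a+c,0\rangle\otimes ax.
\]
The right-hand side has only $2(r-2)$ atoms. Put $y=\sum_{x\in X}P(0,c)\otimes x$. It follows that $I^{\otimes n}-\Nm(y)$ is a sum of at most
\[
(r-1)^n-\big(2-(r-1)\alpha\big)|X|<(r-1)^n
\]
atoms. For $r=4$ take $L=2$. Then $s=3$, $n=7$, $\alpha=1/2$ and $|X|=8$, so the saving is $4$.
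\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a functional $\lambda$ on $D$, let $\iota_\lambda\omega\in D^{\otimes(r-2)}$ be the contraction of $\lambda$ with the first factor of $\omega$. The map
\[
\Lambda\colon M\longrightarrow D^{\otimes(r-1)},\qquad v\otimes\lambda\longmapsto v\otimes\iota_\lambda\omega,
\]
is $E$-equivariant and sends $I$ to $\omega$. Let $b\ne c$. Up to sign, $\omega$ is the antisymmetrization of the basis $(v_a)_{a\ne c}$, and $\lambda_{bc}$ is the coordinate of $v_b$ in this basis. Hence $\Lambda\langle a;b,c\rangle$ is a signed sum of $(r-2)!$ words.

Take $n$ and $y$ from Proposition~\ref{prop:saving}, and let $\nu<(r-1)^n$ be the number of atoms obtained there. The tensor
\[
T=\Lambda^{\otimes n}\big(I^{\otimes n}-\Nm(y)\big)=\omega^{\otimes n}-\Nm\big(\Lambda^{\otimes n}y\big)
\]
is invariant, and $[T]=\pm e^n$ by Lemma~\ref{lem:tensors}. It is a combination of at most $\nu((r-2)!)^n$ words. Proposition~\ref{prop:upper} now gives
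\[
t_r(d)\le C\,d^{\,r-1}\Big(\frac{\nu}{(r-1)^n}\Big)^{d/n}((r-1)!)^d.
\]
This proves the theorem for every $\theta$ with $\nu^{1/n}/(r-1)<\theta<1$.
\end{proof}

\begin{remark}
Some authors count all sets of $r$ disjoint faces with intersecting images, whether or not the faces cover the vertex set. Theorem~\ref{thm:main} holds for this larger count too. One only has to replace $r^{r-1}$ by $(r+1)^{r-1}$ in the proof of Proposition~\ref{prop:upper}.
\end{remark}

\section{Algebraic interpretation of the growth rate}\label{sec:4}

In this section $r\ge3$ is any prime power, and we show that Proposition~\ref{prop:upper} loses nothing on the exponential scale. Let $w_n$ be the least number of words that have an integer combination $T\in(D^{\otimes n(r-1)})^E$ with $[T]=\pm e^n$. Up to sign, $e^2$ is the product of the first Chern classes of the nontrivial characters of $E$, so $e$ is not nilpotent. Hence
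\[
1\le w_n\le((r-1)!)^n.
\]
The next proof uses the standard test map on the deleted join; compare~\cite{Sarkaria,VZ}.

\begin{prop}\label{prop:lower}
For all $d\ge1$ we have $(r-1)!\,t_r(d)\ge w_{d+1}$.
\end{prop}

\begin{proof}
Let $f\colon\Delta_N\to\R^d$ have $t_r(d)$ Tverberg partitions. Consider the equivariant map
\[
J_{N+1}\longrightarrow W\otimes\R^{d+1},\qquad\sum_as_ax_a\longmapsto\sum_as_a\,v_a\otimes\big(1,f(x_a)\big).
\]
It vanishes exactly where all $s_a$ are equal and all $f(x_a)$ are equal. So a closed facet contains a zero only if its colour classes form a Tverberg partition. As $E$ acts freely, a small $E$-equivariant perturbation removes all zeros from the $(N-1)$-skeleton and creates none in the facets that had none. The degrees on the facets then form an invariant cochain $c$ representing $\pm e^{d+1}$. At most $(r-1)!\,t_r(d)$ facets in its support have first colour $0$.

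To an invariant $N$-cochain $c'$ on $J_{N+1}$, attach the tensor
\[
T(c')=\sum_{\mathbf a\in E^N}c'(0,a_1,\dots,a_N)\,v_{a_1}\otimes\dots\otimes v_{a_N}.
\]
If $\beta$ is an invariant $(N-1)$-cochain, then $T(\delta\beta)$ is a norm. Indeed, the faces that omit one of the last $N$ positions contribute zero, since $\sum_av_a=0$. The faces that omit the first position contribute a sum over free $E$-orbits.

Let $\phi$ be a lift of $\omega^{\otimes(d+1)}$. By Lemma~\ref{lem:tensors}, the cochain $c$ is cohomologous to the restriction of $\pm c_\phi$ to $J_1*J_N$. Hence $T(c)$ differs from $\pm\omega^{\otimes(d+1)}$ by a norm. It is therefore invariant, with class $\pm e^{d+1}$, and it involves at most $(r-1)!\,t_r(d)$ words.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together give the following.

\begin{theorem}\label{thm:rate}
For every prime power $r\ge3$, the limit below exists and
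\[
\lim_{d\to\infty}t_r(d)^{1/d}=\inf_{n\ge1}w_n^{1/n}.
\]
If $r$ is not prime, this number is less than $(r-1)!$. For $r=4$ it is at most $2\cdot2183^{1/7}$.
\end{theorem}

\begin{cor}
Let $r$ be an odd prime. Either $t_r(d)=((r-1)!)^d$ for all $d\ge1$, or $t_r(d)/((r-1)!)^d$ tends to zero exponentially fast.
\end{cor}

\begin{proof}
If $w_n=((r-1)!)^n$ for all $n$, then Proposition~\ref{prop:lower} and Sierksma's configuration give the first alternative. Otherwise Theorem~\ref{thm:rate} gives the second.
\end{proof}

\begin{remark}
We do not know which alternative holds for any odd prime. The hypothesis $k\ge2$ is used only in Proposition~\ref{prop:saving}, where every nonzero element of $E$ must lie in a proper subgroup. Lemma~\ref{lem:cyclic} needs two disjoint cosets of that subgroup.
\end{remark}

\end{document}
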